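\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Oc}{\mathbb O}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{A short computer-free proof of the simple connectivity\\ of four geometries for $G_2(K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gramlich, Horn, Pasini and Van Maldeghem proved that four rank three geometries attached to the split Cayley hexagon are simply connected, and deduced that $G_2(K)$ is the universal enveloping group of a fused amalgam. Their proof uses a computer over $\mathbb F_2$, a separate count over $\mathbb F_4$, and case analyses of quadrangles and pentagons. We give a short proof, based on $2\times2$ matrices, in which no field needs separate treatment.
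\end{abstract}

\section{Introduction}

The split Cayley hexagon over a field $K$ consists of all points of the quadric $Q(6,K)$ and some of its lines, the \emph{hexagon lines}. The other lines of the quadric are called \emph{ideal}, as are the planes of the quadric that contain no hexagon line. Let $\Gamma_3$ be the geometry of points, ideal lines and ideal planes.

If $K$ is perfect of characteristic $2$, projection from the nucleus identifies the points of the quadric with those of a $6$-dimensional symplectic space $W$. A line of $W$ is \emph{hyperbolic}, and a plane is \emph{nonsingular}, if it is not totally isotropic. A nonsingular plane is \emph{special} if it contains a hexagon line. For such fields, the geometries $\Gamma_0,\Gamma_1,\Gamma_2$ consist of all points, all hyperbolic lines and, respectively, all nonsingular planes, the nonspecial ones, and the special ones. Incidence is inclusion, except that a plane is not incident with its radical.

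A geometry is \emph{simply connected} if its flag complex is. The following are Theorems 2.4 and 3.13 of \cite{GHPV}, in the numbering of the arXiv version.

\begin{theorem}\label{main}
Let $K$ be perfect of characteristic $2$. Then $\Gamma_0$ and $\Gamma_2$ are simply connected. The group $G_2(K)$ is flag-transitive on $\Gamma_1$, and $\Gamma_1$ is simply connected if $|K|>2$. The geometry $\Gamma_3$ is simply connected over every field.
\end{theorem}

\begin{theorem}\label{amalgam}
Let $K$ be perfect of characteristic $2$. Then $G_2(K)$ is the universal enveloping group of the fused amalgam of parabolics of its action on $\Gamma_2$ (defined in Section~\ref{sec:amalgam}).
\end{theorem}

\paragraph{Previous work.}
The case of $\Gamma_0$ is also due to Blok and Hoffman \cite{BH}. As reported in \cite{GHPV}, the case of $\Gamma_3$ was treated in an unpublished manuscript of Baumeister, Shpectorov and Stroth. For $|K|\ge4$ it also follows from Shpectorov's work on hyperplane complements in dual polar spaces; see \cite{MS} for that more general problem. For $\Gamma_1$ and $\Gamma_2$ I know of no proof other than that of \cite{GHPV}.

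\paragraph{What is new.}
The contribution is a simpler proof of Theorem~\ref{main}.
\begin{itemize}
\item For $\Gamma_2$, the argument of \cite{GHPV} needs $|K|>2$, and $\mathbb F_2$ is settled by coset enumeration in GAP. We fill each triangle by one explicit tetrahedron, which works over $\mathbb F_2$ too. This removes the computer from both theorems.
\item For $\Gamma_1$, the argument of \cite{GHPV} avoids seven planes in a projective $3$-space, with a special count for $\mathbb F_4$. We only have to avoid three scalars.
\item For $\Gamma_3$, we do not analyse quadrangles or pentagons. We push an arbitrary loop off a hyperplane and then project it into a single ideal plane.
\end{itemize}
Filling triangles by tetrahedra and octahedra is an idea already used in \cite{GHPV}; our choices of vertices are different. The passage to the amalgam is the standard argument behind Tits' lemma \cite{Ti} and Brown's theorem \cite{Br}, and we include it in full. No result of \cite{GHPV} is used.

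\section{Preliminaries}

\subsection*{The hexagon}

Let $M$ be the algebra of $2\times2$ matrices over $K$, with matrix units $E_{ij}$ and adjugation $X\mapsto\bar X$. The split octonions \cite[Chapter 1]{SV} are $\Oc=M\oplus M$, with
\begin{equation}\label{prod}
(A,X)(B,Y)=(AB+\bar YX,\;YA+X\bar B),\qquad N(A,X)=\det A-\det X .
\end{equation}
The norm $N$ is multiplicative, and octonion conjugation satisfies $\bar y(yu)=(uy)\bar y=N(y)u$. Put $[x,y]=N(x+y)-N(x)-N(y)$. Angle brackets denote linear span, and we often name a projective point by a vector. A vector or subspace is \emph{singular} if $N$ vanishes on it.

The quadric $Q(6,K)$ is given by $N$ on $V=1^\perp=\{(A,X):\operatorname{tr}A=0\}$. Its points satisfy $x^2=0$. Two distinct points $x,y$ span a hexagon line exactly when $xy=0$, or equivalently $yx=0$ \cite{Sch}. The group $G_2(K)$ is $\operatorname{Aut}\Oc$. We use two textbook facts about the hexagon \cite[\S2.4 and Chapter 4]{VM}, both of which are also used in \cite{GHPV}.
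\begin{itemize}
\item[(H1)] For each point $x$, the space $P(x)=\{y\in V:xy=0\}$ is a singular plane, and its hexagon lines are its lines through $x$. All singular planes not of this form are ideal. Each ideal line lies in exactly one plane $P(x)$.
\item[(H2)] $G_2(K)$ is transitive on ordered pairs of non-perpendicular points, that is, of opposite points of the hexagon.
\end{itemize}

\subsection*{Loops}

In each $\Gamma_i$, the points and lines incident with a given plane form a connected graph. So a closed edge path in the flag complex can be homotoped to avoid all planes. It therefore suffices to show that the collinearity graph is connected and that its closed paths, which we call \emph{loops}, are null-homotopic in $\Gamma_i$. The words \emph{adjacent}, \emph{neighbour} and \emph{triangle} refer to this graph. A triangle that spans a line or plane of $\Gamma_i$ is null-homotopic, since it lies in the star of that element.

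\begin{lemma}\label{push}
Suppose that all triangles are null-homotopic. Let $Y$ be a set of points such that
\begin{itemize}
\item[(a)] any two adjacent points outside $Y$ have a common neighbour in $Y$;
\item[(b)] for each point outside $Y$, its neighbours in $Y$ form a nonempty connected graph.
\end{itemize}
Then every loop is freely homotopic to a loop in $Y$.
\end{lemma}

\begin{proof}
By (a), insert a point of $Y$ between any two consecutive points outside $Y$. Every remaining point $x\notin Y$ now lies between two points $y,y'\in Y$. By (b), replace $y,x,y'$ by a path from $y$ to $y'$ through neighbours of $x$ in $Y$. Both operations move the loop across triangles.
\end{proof}

\section{The geometries $\Gamma_0$, $\Gamma_1$ and $\Gamma_2$}

In this section $K$ is perfect of characteristic $2$ and $W=V/\spn1$. Since $N(v+\lambda1)=N(v)+\lambda^2$ for $v\in V$, each vector of $W$ has a unique singular lift to $V$.

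We have $W=l_0\perp M$. Here $l_0$ is the hyperbolic line whose points are the $(A,0)$ with $A\neq0$ nilpotent, and we write $X$ for $(0,X)$. By (H2), any hyperbolic line can be moved to $l_0$. The planes on $l_0$ are the spaces $l_0+\spn X$ with $0\ne X\in M$.

\begin{lemma}\label{det}
The plane $l_0+\spn X$ is special if and only if $\det X=0$. In that case it has a unique hexagon line, which meets $l_0$ in the point $(A,0)$ with $\ker A=\ker X$.
\end{lemma}

\begin{proof}
A totally isotropic line of this plane joins the radical $X$ to a point $(A,0)$ of $l_0$. The singular lift of $X$ is $(\lambda I,X)$ with $\lambda^2=\det X$, and $(A,0)(\lambda I,X)=(\lambda A,XA)$. This vanishes exactly when $\ker X$ equals $\operatorname{im}A=\ker A$. A nonzero nilpotent matrix is determined up to a scalar by its kernel, which can be any $1$-space.
\end{proof}

\begin{lemma}\label{tri}
All triangles are null-homotopic in $\Gamma_0$, in $\Gamma_2$, and, if $|K|>2$, in $\Gamma_1$.
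\end{lemma}

\begin{proof}
A triangle $a,b,c$ spans a hyperbolic line or a nonsingular plane. This settles $\Gamma_0$. For $i=1,2$ we may assume that it spans a plane not belonging to $\Gamma_i$. It suffices to find a common neighbour $z$ of $a,b,c$ such that $\spn{a,b,z}$, $\spn{a,c,z}$ and $\spn{b,c,z}$ are planes of $\Gamma_i$.

\smallskip
\emph{The case of $\Gamma_1$.} Here $\spn{a,b,c}$ is special. Its radical $r$ lies on no side of the triangle, so we can scale to get $r=a+b+c$. Choose $w$ with $[w,a]=[w,b]=[w,c]=1$; then $[w,r]=1$. For every $\mu\in K$, the point $z=w+\mu r$ is adjacent to $a,b,c$, and it lies outside their plane because $[z,r]=1$.

Consider one side of the triangle and move it to $l_0$. Then $r$ becomes a matrix $R\in M$ with $\det R=0$. If $w=(A,X)$, the plane spanned by this side and $z$ is $l_0+\spn{X+\mu R}$, and
\[
\det(X+\mu R)=\det X+\mu[w,r]=\det X+\mu .
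\]
By Lemma~\ref{det}, each side excludes exactly one value of $\mu$. Since $|K|\ge4$, some value remains.

\smallskip
\emph{The case of $\Gamma_2$.} By (H2), assume that $a=(E_{12},0)$ and $b=(E_{21},0)$, so $[a,b]=1$. Write $c=\alpha a+\beta b+X$. Then $\alpha,\beta\ne0$ by adjacency, and $\delta=\det X\ne0$ by Lemma~\ref{det}. Split $X$ into its columns, $X_1=XE_{11}$ and $X_2=XE_{22}$, and put
\[
z=\alpha a+\beta b+X_1 .
\]
Then $[z,a]=\beta$, $[z,b]=\alpha$ and $[z,c]=\delta$, so $z$ is adjacent to $a,b,c$. Moreover,
\[
\spn{a,b,z}\supset\spn{b,X_1},\qquad
\spn{a,c,z}\supset\spn{a,X_2},\qquad
\spn{b,c,z}\supset\spn{\alpha a+X_1,\ \delta b+\alpha X_2}.
\]
The first two lines are hexagon lines because $X_1E_{21}=X_2E_{12}=0$. So is the third: we have $\bar X_2X_1=E_{11}\bar XXE_{11}=\delta E_{11}$, and hence the singular lifts of its two generators satisfy
\[
(\alpha E_{12},X_1)(\delta E_{21},\alpha X_2)
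=(\alpha\delta E_{11}+\alpha\bar X_2X_1,\ \alpha^2X_2E_{12}+\delta X_1E_{21})=0 .
\]
Thus all three planes are special.
\end{proof}

\begin{proof}[Proof of simple connectivity]
Fix a point $o$, and let $Y$ consist of $o$ and its neighbours. We check the hypotheses of Lemma~\ref{push}.

(a) If $x,y\notin Y$ are adjacent, then $o,x,y$ are linearly independent, so some point is perpendicular to none of them.

(b) If $x\notin Y$, then likewise $o$ and $x$ have a common neighbour. If two common neighbours $y,y'$ are not adjacent, then $y+o$ is a common neighbour adjacent to both.

So the graph is connected and every loop can be moved into $Y$, where it contracts to $o$ across triangles.
\end{proof}

The next lemma gives the flag-transitivity in Theorem~\ref{main} and the input for Theorem~\ref{amalgam}.

\begin{lemma}\label{orbits}
The group $G=G_2(K)$ is flag-transitive on $\Gamma_1$. Its action on $\Gamma_2$ satisfies:
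\begin{itemize}
\item[\rm(F)] There are chambers $\{p,l,\rho_1\}$ and $\{p,l,\rho_2\}$ such that every chamber is a $G$-translate of one of them, $\rho_2=g\rho_1$ for some $g\in G_l$, and the flags $\{p,\rho_1\}$, $\{p,\rho_2\}$ lie in different $G$-orbits.
\end{itemize}
\end{lemma}

\begin{proof}
By (H2) we need only consider chambers on $l_0$. These are given by a point $(A,0)$ and a plane $l_0+\spn X$. By \eqref{prod}, for $s,t\in\SL_2(K)$ the map $(A,X)\mapsto(sAs^{-1},tXs^{-1})$ is an automorphism of $\Oc$, and it stabilises $l_0$.

In $\Gamma_1$, scale $X$ to have determinant $1$. Choose $s$ to move $\spn A$ to $\spn{E_{12}}$, and then $t$ to move $X$ to $I$.

In $\Gamma_2$, the matrix $X$ has rank one, so the plane is determined by $\ker X$ and $\operatorname{im}X$. Hence these automorphisms are transitive on the special planes on $l_0$. As $\SL_2(K)$ is $2$-transitive on the projective line, they have two orbits on the chambers on $l_0$, according as $\ker A=\ker X$ or not. By Lemma~\ref{det}, the point lies on the hexagon line of the plane in the first case only. This property is $G$-invariant.
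\end{proof}

\section{The geometry $\Gamma_3$}

Now $K$ is any field. Two points $x,y$ of the quadric are adjacent when $x\perp y$ and $xy\neq0$.

Let $f\in\Oc$ satisfy $N(f)=0$ and $[f,1]=1$; for example, $f=(E_{11},0)$. Put
\[
H=V\cap f^\perp,\qquad \Pi=\{y\in V:yf=0\}.
\]
(This is the usual description of a singular plane by a pure spinor.) Since $f,1-f$ is a hyperbolic pair, $H=\spn{f,1-f}^\perp$ is a split quadratic space of dimension $6$. In particular, each singular line of $H$ lies in exactly two singular planes of $H$.

\begin{lemma}\label{proj}
The space $\Pi$ is an ideal plane, and $P(y)\subset H$ for every point $y\in\Pi$. For every point $x\notin H$, the plane $\Pi_x=\spn x+(x^\perp\cap\Pi)$ is ideal.
\end{lemma}

\begin{proof}
By the identities following \eqref{prod}, left or right multiplication by a nonzero singular octonion has singular kernel and singular image. Both therefore have dimension $4$. As $V$ is a hyperplane of Witt index $3$, it follows that $\Pi$ is a singular plane.

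For a point $y\in\Pi$, both $f$ and $P(y)$ lie in the kernel of left multiplication by $y$. So they are perpendicular, that is, $P(y)\subset H$. If $\Pi$ contained a hexagon line $L$, the planes $P(y)$ with $y\in L$ would be at least three singular planes of $H$ on $L$. Hence $\Pi$ is ideal.

Suppose that $\Pi_x=P(m)$. The line $L=x^\perp\cap\Pi$ is ideal, so $m\notin L$. For a point $y\in L$ we have $m\in P(y)\subset H$. Thus $x\in L+\spn m\subset H$, a contradiction.
\end{proof}

\begin{lemma}\label{octa}
All triangles are null-homotopic in $\Gamma_3$.
\end{lemma}

\begin{proof}
We may assume that the triangle $a,b,c$ spans a plane $P(m)$. Its sides are ideal and so miss $m$; scale to get $m=a+b-c$. Choose $f_0\in\Oc$ with $[f_0,1]=[f_0,a]=[f_0,b]=[f_0,c]=1$. Then $[f_0,m]=1$, so $f=f_0-N(f_0)m$ satisfies the same equations and has norm $0$. For this $f$, none of $a,b,c,m$ lies in $H$.

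The planes $\Pi$ and $P(m)$ are disjoint, since a common point $y$ would give $m\in P(y)\subset H$. So $\Pi$ has a basis $a',b',c'$ dual to $a,b,c$. Consider the octahedron whose pairs of opposite vertices are $\{a,a'\}$, $\{b,b'\}$, $\{c,c'\}$. Its seven faces other than $abc$ span the singular planes
\[
\Pi,\quad \Pi_a,\quad\Pi_b,\quad\Pi_c,\quad \spn{a,b,c'},\quad\spn{a,b',c},\quad\spn{a',b,c}.
\]
The first four are ideal by Lemma~\ref{proj}. The last three are ideal by (H1), since each meets $P(m)$ in an ideal line. These seven faces form a disc bounded by the triangle.
\end{proof}

From now on fix any $f$ as above.

\begin{lemma}\label{off}
The set $Y$ of points outside $H$ satisfies (a) and (b) of Lemma~\ref{push}.
\end{lemma}

\begin{proof}
Put $d=2f-1$. Then $V=\spn d\perp H$ and $N(d)=-1$, in every characteristic. So the points of $Y$ are uniquely represented by the vectors $d+h$ with $h\in H$ and $N(h)=1$.

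(a) Let $x,y\in H$ be adjacent. The space $H\cap\spn{x,y}^\perp$ contains a hyperbolic pair, hence a vector $h$ of norm $1$. Every $z=d+h+\lambda x+\mu y$ is a point of $Y$ perpendicular to $x$ and $y$. Since $xy$ and $yx$ are nonzero, we can choose $\mu$ and $\lambda$ so that $xz=x(d+h)+\mu xy$ and $yz=y(d+h)+\lambda yx$ are nonzero.

(b) Let $x\in H$ be a point. If two neighbours $y,y'\in Y$ of $x$ are perpendicular but not adjacent, then $y+x\in Y$ is a neighbour of $x$ adjacent to both, because $(y+x)y=xy$ and $(y+x)y'=xy'$. So it suffices to connect the neighbours of $x$ in $Y$ by steps between perpendicular points.

Identify the split quadratic space $(H\cap x^\perp)/\spn x$ with $(M,\det)$. Sending $y=d+h$ to the class $T_y$ of $h$ maps $Y\cap x^\perp$ onto $\SL_2(K)$, and $[y,y']=-\det(T_y-T_{y'})$. Thus \emph{points whose matrices share a column are perpendicular}.

The points of $Y\cap x^\perp$ not adjacent to $x$ are those in $P(x)$. If there are any, their vectors form a coset of the singular $2$-space $P(x)\cap H$, which contains $x$. So they are the full preimage of an affine line $T+KR\subset\SL_2(K)$ with $R$ of rank one. After composing our identification with right multiplication by an element of $\SL_2(K)$, the first column of $R$ is zero. The affine line then consists of all matrices in $\SL_2(K)$ with a certain first column $v_0$. If there are no such points, put $v_0=0$. In either case, \emph{the neighbours of $x$ in $Y$ are the points whose matrix has first column different from $v_0$}. In particular they exist.

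Let $y,y'$ be two of them, with first columns $v,v'$. If $v,v'$ are independent, choose a column $w$ with $\det(v|w)=\det(v'|w)=1$ and lift the chain
\[
T_y,\quad (v|w),\quad (v'|w),\quad T_{y'} .
\]
If they are dependent, pass through a point with first column outside $Kv\cup Kv_0$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
By Lemma~\ref{proj}, each $x\in Y$ is adjacent to all points of the line $x^\perp\cap\Pi$. Together with Lemma~\ref{off}, this shows that $\Gamma_3$ is connected.

By Lemmas~\ref{push}, \ref{octa} and \ref{off}, every loop is homotopic to a loop $(x_i)$ in $Y$. Any two lines of $\Pi$ meet, so we can choose points $z_i\in\Pi\cap x_i^\perp\cap x_{i+1}^\perp$. The triangles $x_i,x_{i+1},z_i$ and, when $z_{i-1}\neq z_i$, the triangles $z_{i-1},x_i,z_i$ move the loop to $(z_i)$. This lies in the ideal plane $\Pi$ and so is null-homotopic.
\end{proof}

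\section{The amalgam}\label{sec:amalgam}

Let a group $G$ act by type-preserving automorphisms on a connected rank three geometry $\Gamma$, and assume (F). The \emph{fused amalgam of parabolics} consists of the stabilisers of the nonempty subflags of the two chambers, their inclusions, and conjugation by $g$ from $G_{\rho_1}$ to $G_{\rho_2}$. Its \emph{universal enveloping group} $U$ is generated by copies $\iota_v(G_v)$ of the groups $G_v$, for $v\in\{p,l,\rho_1,\rho_2\}$, subject to
\begin{align}
\iota_v(x)&=\iota_w(x)&&(v,w\text{ incident},\ x\in G_v\cap G_w),\label{r1}\\
\iota_{\rho_2}(gxg^{-1})&=\iota_l(g)\,\iota_{\rho_1}(x)\,\iota_l(g)^{-1}&&(x\in G_{\rho_1}).\label{r2}
\end{align}
Theorem~\ref{amalgam} follows from Theorem~\ref{main}, Lemma~\ref{orbits} and the next proposition.

\begin{proposition}\label{cover}
The natural map $\varphi:U\to G$ is onto, and its kernel is isomorphic to $\pi_1(\Gamma)$.
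\end{proposition}

\begin{proof}
Regard $\Gamma$ as its flag complex, and let $D$ be the disc formed by the two chambers. The translates of $D$ cover the connected complex $\Gamma$, so $G$ is generated by the elements $h$ with $hD\cap D\ne\emptyset$. Such an element fixes $p$, fixes $l$, or maps some $\rho_i$ to some $\rho_j$. Hence $\varphi$ is onto.

Suppose first that $\Gamma$ is simply connected. Define a complex $\tilde\Gamma$ whose vertex set is the disjoint union of the coset spaces $U/\iota_v(G_v)$ for $v=p,l,\rho_1$. Let $\tilde p,\tilde l,\tilde\rho_1$ be the trivial cosets, and put $\tilde\rho_2=\iota_l(g)\tilde\rho_1$. By \eqref{r2}, the stabiliser of $\tilde v$ is $\iota_v(G_v)$ for all four vertices $v$ of $D$. The simplices of $\tilde\Gamma$ are the $U$-translates of the sets $\tilde\tau=\{\tilde v:v\in\tau\}$, where $\tau$ is a face of $D$. This complex is connected, since the four stabilisers generate $U$. It maps onto $\Gamma$ by $u\tilde\tau\mapsto\varphi(u)\tau$.

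The group $Z=\ker\varphi$ acts freely on the vertices, since $\varphi$ is injective on each stabiliser. It is also transitive on the simplices above any given simplex. To check this, it suffices to consider a simplex $u\tilde\tau$ above a face $\sigma$ of $D$. If $\tau\ne\sigma$, then by (F) these two faces are $\{\rho_1\},\{\rho_2\}$ or $\{l,\rho_1\},\{l,\rho_2\}$, so $\tilde\tau=\iota_l(g)^{\pm1}\tilde\sigma$. We may therefore assume that $\tau=\sigma$. Then $\varphi(u)$ fixes $\sigma$. By \eqref{r1}, the elements $\iota_v(\varphi(u))$ for $v\in\sigma$ are all equal to one element $u'$, which fixes $\tilde\sigma$. Thus $u\tilde\sigma=uu'^{-1}\tilde\sigma\in Z\tilde\sigma$.

Consequently each simplex of $\Gamma$ has exactly one lift through a given lift of one of its vertices. So $\tilde\Gamma\to\Gamma$ is a connected covering with $|Z|$ sheets, and $Z=1$.

In general, let $\hat G$ be the group of all lifts of elements of $G$ to the universal cover of $\Gamma$. The kernel of $\hat G\to G$ is $\pi_1(\Gamma)$. Lift the disc $D$. Stabilisers of simplices in $\hat G$ project isomorphically onto those in $G$, and orbits of simplices correspond bijectively. So $\hat G$ satisfies (F) with the same fused amalgam, and the first case gives $U\cong\hat G$ over $G$.
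\end{proof}

\begin{remark}
Proposition~\ref{cover} takes the place of the covering theorem \cite[Theorem 3.11]{GHPV}. The last clause of (F) holds for $\Gamma_2$ but is not listed among the hypotheses there. It cannot be dropped: the rotation group $A_4$ of the tetrahedron satisfies the rest of (F) on a simply connected geometry, yet $U$ is the free product $C_3*C_2*C_3$.
\end{remark}

\end{document}
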